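\documentclass[prd,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Ein}{\operatorname{Ein}}
\newcommand{\sv}{\langle\sigma v\rangle}
\newcommand{\Gann}{\Gamma_{\rm ann}}

\begin{document}

\title{Amplifying the Neutrino Signal of Asymmetric Dark Matter in the Sun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark matter (DM) with a particle/antiparticle asymmetry is expected to
annihilate in the Sun at a rate proportional to its antiparticle fraction $r$
and to its cross section on nuclei, $\sigma_{SD}$. We show that DM
self-scattering can reverse both dependences. We prove a closed-form lower
bound on the annihilation rate that holds for every $r$, at all times, and for
a captured cloud of any optical depth. It is saturated for small $r$ and fast
annihilation. The customary geometric limit on self-capture is exceeded, by a
factor that grows as $1/\sigma_{SD}$ once the cloud is heated. In a thermal
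model with a light mediator the flux scales as $r^{1-p}$, with $p$ independent
of the coupling. For 500 GeV DM annihilating to $\tau\tau$ with
$\sigma_{SD}=10^{-40}~{\rm cm}^2$, a self-interaction of $0.1~{\rm cm^2/g}$
strengthens the IceCube limit from $r\lesssim 8\times10^{-2}$ to
$r\lesssim 6\times10^{-4}$. At $0.4~{\rm cm^2/g}$ the limit is about $10^{-4}$,
nearly independent of $\sigma_{SD}$.
\end{abstract}

\maketitle

\section{Introduction}

The baryon abundance is set by an excess of particles over antiparticles, and
the same may be true of dark matter. In asymmetric DM (ADM) models, freeze-out
leaves a residual ratio $r\equiv n_{\bar X}/n_X<1$ that need not be
negligible~\cite{GSV,LYZ}. Measuring it would reveal how the DM abundance arose.

The Sun offers one way to do so. Building on Ref.~\cite{GS}, Murase and
Shoemaker~\cite{MS} showed that captured ADM annihilates at the rate
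$\Gann\simeq rC_C$, where $C_C\propto\sigma_{SD}$ is the capture rate on
nuclei. A deficit of neutrinos relative to a direct detection signal then
measures $r$, and the data of the time reached $r\sim10^{-2}$. This reach
shrinks as the allowed $\sigma_{SD}$ falls, and PICO-60 has since lowered that
cross section by more than an order of magnitude~\cite{PICO}.

Halo DM can also be captured by scattering on DM already in the
Sun~\cite{Zentner}. For ADM this makes the population grow
exponentially~\cite{FS,Taoso}. Blennow and Clementz~\cite{BC} wrote down the
coupled equations for particles and antiparticles, and solved for their
difference in a transparent cloud. The closest work to ours is that of Fan, Katz
and Shelton~\cite{FKS}, who computed the neutrino signal of partially
asymmetric, dissipative DM numerically with self-capture included.
Refs.~\cite{Taoso,BC,FKS,CLWZ} end the growth with a sharp ``geometric limit''
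on the capture area. Heating of the cloud by self-capture was found for
symmetric DM in Ref.~\cite{CLL}, where it acts through the annihilation
coefficient.

In this paper we derive the capture rate at arbitrary optical depth, rather than
capping it, and solve the resulting problem analytically. The key point is that
the majority species cannot annihilate away, so it forms a growing target that
collects antiparticles from the halo. The capture rate is a concave function of
the size of this target, and this lets us bound the signal without assuming
equilibrium or $r\ll1$. To our knowledge the bound of Eq.~(\ref{main}), the
growth laws of Eqs.~(\ref{quad}) and (\ref{hotbound}), and the scaling of
Eq.~(\ref{power}) are new.

Section~\ref{sec:cap} presents the bound, the effect of heating, and the
resulting limits on $r$. Section~\ref{sec:model} treats a model in which one
force controls both freeze-out and self-capture, and Sec.~\ref{sec:conc}
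concludes. The capture rate and the proofs are in the Appendices.

\section{Solar Self-Capture and Annihilation of DM}
\label{sec:cap}

Let the halo densities of $X$ and $\bar X$ be $n=\rho/[(1+r)m_X]$ and $rn$, and
let the two species scatter identically. Their numbers in the Sun obey
\begin{align}
\dot N&=\mathcal S-\Gann, \label{N}\\
\dot{\bar N}&=r\mathcal S-\Gann, \label{Nbar}
\end{align}
with $\Gann=C_AN\bar N$ and $N(0)=\bar N(0)=0$. Here $\mathcal S=C_C+K$, and
$K$ is the net self-capture rate. A small exchange term is treated in
Appendix~I.

As in Ref.~\cite{MS}, we hold the Sun and the halo fixed, neglect evaporation,
and take captured DM to settle promptly. For spin-dependent scattering we use
the approximation adopted there~\cite{Rott}, normalized to the density of $X$:
\begin{equation}
C_C\simeq\frac{2.3\times10^{26}~{\rm s}^{-1}}{1+r}
\left(\frac{\sigma_{SD}}{10^{-38}~{\rm cm}^2}\right)
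\left(\frac{10~{\rm GeV}}{m_X}\right)^2 . \label{CC}
\end{equation}

The potential in the solar core is harmonic, with $\omega^2=4\pi G\rho_c/3$. A
cloud at the core temperature $T_\odot$ is therefore Gaussian, with $1/e$ radius
$R=(2T_\odot/m_X\omega^2)^{1/2}$, and $C_A=\sv/[(2\pi)^{3/2}R^3]$. In
Appendix~I we show that a cloud of $M=N+\bar N$ particles has
\begin{equation}
\mathcal S\ge S(M)\equiv C_C+C_G\Ein\!\left(\frac{C_SM}{C_G}\right), \label{S}
\end{equation}
where $\Ein\tau=\int_0^\tau dz\,(1-e^{-z})/z$. The argument $\tau$ is the
central optical depth of the cloud. For $\tau\ll1$ the self-capture term is the
familiar $C_SM$. The rate $C_G$ is the usual geometric limit, but
$\Ein\tau\simeq\ln\tau+0.577$ keeps growing, because the opaque region spreads
into the Gaussian tail.

Equation~(\ref{S}) holds for any angular distribution. For isotropic scattering
with cross section $\sigma_{XX}$ it is accurate to 10\%, and
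\begin{align}
C_St_\odot&\simeq\frac{54}{1+r}\,\frac{\sigma_{XX}/m_X}{{\rm cm^2/g}},
\label{CS}\\
C_G&\simeq\frac{3.8\times10^{24}~{\rm s}^{-1}}{1+r}
\left(\frac{100~{\rm GeV}}{m_X}\right)^2 , \label{CG}
\end{align}
where $t_\odot$ is the solar age.

Annihilation conserves $N-\bar N$, so it is natural to introduce the reference
population $N_0$ with $\dot N_0=(1-r)S(N_0)$ and $N_0(0)=0$. Its capture rate is
$S_0\equiv S(N_0)=C_C+C_G\Ein\tau$, with $\tau=C_SN_0/C_G$ given by
\begin{equation}
s\equiv(1-r)C_St=\int_0^\tau\frac{d\tau'}{C_C/C_G+\Ein\tau'} . \label{quad}
\end{equation}
Our main result, proved in Appendix~II, is that for every $0<r<1$ and all $t$,
Eqs.~(\ref{N}), (\ref{Nbar}) and (\ref{S}) imply
\begin{equation}
\Gann\ge rS_0\left(1-e^{-\mathcal E}\right),\qquad
\mathcal E\equiv C_A\int_0^tN_0\,dt' . \label{main}
\end{equation}
No integration is needed to apply it, since
\begin{gather}
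\left[\frac{e^{-s}}{C_C}+\frac{1-e^{-s}}{2C_G}\right]^{-1}\le S_0\le C_Ce^{s},
\label{logistic}\\
S_0\ge C_G\Ein\!\big(2s-2\ln(S_0/C_C)\big), \label{thick}\\
\mathcal E\ge\max\left\{\frac{(1-r)t^2}{2t_{\rm eq}^2},\
\frac{C_A[S_0-C_C(1+C_St)]}{C_S^2}\right\}, \label{E}
\end{gather}
with $t_{\rm eq}=(C_AC_C)^{-1/2}$. The right side of Eq.~(\ref{thick}) decreases
with $S_0$, so the root of the corresponding equation is a lower bound on $S_0$.

The bound is tight. When Eq.~(\ref{S}) is an equality and annihilation is fast,
Appendix~II shows that $\Gann$ exceeds $rS_0$ by at most a factor $e^\lambda$,
where
\begin{equation}
\lambda=\min\{2rC_St,\ 2\xi+4\xi^2\},\qquad \xi\equiv C_St_{\rm eq}.
\label{lambda}
\end{equation}
For $C_S=0$ we have $S_0=C_C$ and $\lambda=0$, and we recover the result of
Ref.~\cite{MS} with an explicit error term. For $C_S>0$, Eq.~(\ref{E}) shows
that $\mathcal E$ can be large even if $t_{\rm eq}>t_\odot$.

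So far the cloud has been at temperature $T_\odot$. However, each self-capture
brings in the escape energy $\epsilon=m_Xv_e^2/2$, where $v_e$ is the central
escape speed, and only nuclei can remove it. Consider isotropic scattering with
$r\ll1$ and $K\gg C_C$. Internal collisions keep the cloud at a single
temperature $T$, which obeys
\begin{equation}
\frac{d}{dt}(3NT)=\epsilon K-\kappa N(T-T_\odot). \label{heat}
\end{equation}
For $m_X\gg m_p$ the cooling coefficient is~\cite{SP}
\begin{equation}
\kappa\simeq8\sqrt{\frac2\pi}\,n_p\sigma_{SD}\frac{m_p}{m_X}
\sqrt{\frac{T_\odot}{m_p}},
\end{equation}
where $n_p$ is the central proton density. The left side of Eq.~(\ref{heat}) is
smaller than $\epsilon K$ by factors of order $T/\epsilon$ and $C_S/\kappa$, and
we drop it.

Write $\theta=T/T_\odot$. Since $R^2\propto T$, we now have
$K=\theta C_G\Ein\tau$ with $\tau=C_SN/\theta C_G$. Equation~(\ref{heat}) gives
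\begin{equation}
\theta=1+h\,\frac{\Ein\tau}{\tau},\qquad
\frac{K}{C_G}=\Ein\tau+h\,\frac{\Ein^2\tau}{\tau}, \label{hot}
\end{equation}
where
\begin{equation}
h\equiv\frac{\epsilon C_S}{\kappa T_\odot}\simeq8\times10^{-5}\,C_St_\odot
\left(\frac{m_X}{100~{\rm GeV}}\right)^2\frac{10^{-42}~{\rm cm}^2}{\sigma_{SD}} .
\end{equation}
Using $C_SN/C_G=\tau+h\Ein\tau$ in $\dot N=K$, we find
\begin{equation}
\frac{d\tau}{ds}=\Ein\tau\,\frac{1+h\Ein\tau/\tau}{1+h\Ein'\tau}
\le\frac{\Ein^2\tau}{1-e^{-\tau}} , \label{hotode}
\end{equation}
where the inequality follows from $\Ein\tau\ge\tau\Ein'\tau=1-e^{-\tau}$.

Let $s_1$ be the time at which $\tau=4$, where $\Ein\tau=1.967$. Afterwards
Eq.~(\ref{hotode}) gives $\tau\le4+1.02\,(s-s_1)\Ein^2\tau$. The
Cauchy--Schwarz inequality gives
$\Ein^2\tau\le\tau\int_0^\infty(\Ein')^2=2\tau\ln2$. Hence, for $s\ge s_1$,
\begin{equation}
\frac{h}{1.04\,(1+s-s_1)}\le\frac{K}{C_G}-\Ein\tau\le1.4\,h . \label{hotbound}
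\end{equation}
Antiparticles annihilate at the rate $C_AN$, so $\Gann\simeq rK$ whenever
$C_AN\gg C_S$. For $h\gg s$ the signal of an opaque cloud is thus set by
\begin{equation}
hC_G\simeq3\times10^{20}~{\rm s}^{-1}\,C_St_\odot\,
\frac{10^{-42}~{\rm cm}^2}{\sigma_{SD}} .
\end{equation}
Up to logarithms it is \emph{inversely} proportional to $\sigma_{SD}$. Weaker
cooling leaves a larger cloud, which intercepts more of the halo.

This regime requires $T\lesssim\epsilon/40$, to avoid self-evaporation
(Appendix~I). It also requires enough growth to reach $s_1\sim\ln(hC_G/C_C)$, or
somewhat more if the first captured particles settle slowly.

\subsection{Discussion of Results}

We first revisit the comparison with direct detection. A recoil signal measures
$(1+r)C_C$, and for a symmetric WIMP it predicts the equilibrium rate
$\Gamma_{\rm WIMP}=(1+r)C_C/2$. Define $\delta=(1-r)/(1+r)$ and
$s_0=(1+r)C_St_\odot$, the latter being independent of $r$. For a transparent
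cloud with $\mathcal E\gg1$, Eq.~(\ref{main}) becomes
\begin{equation}
\frac{\Gann}{\Gamma_{\rm WIMP}}\gtrsim(1-\delta)\,e^{s_0\delta}, \label{ratio}
\end{equation}
with approximate equality when $\lambda\ll1$.

If $s_0>1$, that is $\sigma_{XX}/m_X>0.02~{\rm cm^2/g}$, a range of asymmetries
produces an \emph{excess} of neutrinos. The right side peaks at
$e^{s_0-1}/s_0$, which is 15 for $0.1~{\rm cm^2/g}$. Symmetric DM, by contrast,
gains at most a factor $(1+2\xi)^2$ from self-capture (Appendix~II). At $r=0.1$,
the benchmark of Ref.~\cite{MS}, a cross section of only $0.04~{\rm cm^2/g}$
erases the deficit. Unless $\sigma_{XX}$ is known, the ratio $\Gann/C_C$ should
therefore be read as an upper limit on $r$.

We next turn to null results. With three years of data, IceCube found
$\sigma_{SD}<1.46\times10^{-41}~{\rm cm}^2$ for a 500 GeV WIMP annihilating to
$\tau\tau$~\cite{IC3}. Through Eq.~(\ref{CC}) this means
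$\Gann\lesssim7\times10^{19}~{\rm s}^{-1}$. Table~\ref{tab} lists the resulting
limits on $r$. For example, $\sigma_{SD}=10^{-40}~{\rm cm}^2$ and
$0.1~{\rm cm^2/g}$ give $C_C=9.2\times10^{20}~{\rm s}^{-1}$,
$C_G=1.5\times10^{23}~{\rm s}^{-1}$ and $s=5.4$. Equation~(\ref{logistic}) then
yields $S_0\ge1.2\times10^{23}~{\rm s}^{-1}$, so $r\lesssim6\times10^{-4}$.

\begin{table}[t]
\begin{tabular}{c|ccc}
\hline\hline
$\sigma_{XX}/m_X$ & \multicolumn{3}{c}{$\sigma_{SD}~[{\rm cm}^2]$}\\
$[{\rm cm^2/g}]$ & $10^{-40}$ & $10^{-41}$ & $10^{-42}$\\
\hline
0 & $8\times10^{-2}$ & -- & --\\
0.1 & $6\times10^{-4}$ & $4\times10^{-3}$ & --\\
0.2 & $2\times10^{-4}$ & $2\times10^{-4}$ & $4\times10^{-4}$\\
0.4 & $1\times10^{-4}$ & $1\times10^{-4}$ & $1\times10^{-4}$\\
\hline\hline
\end{tabular}
\caption{Smallest value of $r$ excluded by Eqs.~(\ref{main})--(\ref{E}) for
500 GeV DM annihilating to $\tau\tau$. Each excluded interval extends at least
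to $r=0.1$, and a dash means no limit. The first row is the method of
Ref.~\cite{MS} applied to the same data.}
\label{tab}
\end{table}

Self-capture improves the reach by two to three orders of magnitude, and it
gives limits where nuclear capture gives none. In the last row the rate is about
four times the geometric limit. The ten-year IceCube result~\cite{IC10} is
stronger than the one used here, and the entries scale almost linearly with the
limit on $\Gann$.

The approximations are under control for every entry. We have $h<0.05$, and
$\mathcal E>500$ for $\sv\ge4.4\times10^{-26}~{\rm cm^3/s}$. The settling time
is at most of order $10^7$ yr~\cite{KT}, well below $1/C_S$. The main
uncertainty is in $s$, which is proportional to the halo density averaged over
the life of the Sun. It affects the second row exponentially and the last row
only weakly.

The relevant collision speed, about $1400$ km/s, is also probed by galaxy groups
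and clusters. The second row satisfies the cluster lensing limit of
$0.13~{\rm cm^2/g}$~\cite{Andrade}. The last two rows exceed that limit, but lie
below the merger bound of $0.47~{\rm cm^2/g}$~\cite{Harvey} and the value
$0.5\pm0.2~{\rm cm^2/g}$ inferred from groups~\cite{Sagunski}.

\section{Model Implications}
\label{sec:model}

Above, $r$ and $\sigma_{XX}$ were independent parameters. They are linked if a
single force is responsible for both. Consider a Dirac fermion coupled to a
light vector,
\begin{equation}
\mathcal L\supset g_X\bar X\gamma^\mu X\phi_\mu ,\qquad \alpha=g_X^2/4\pi ,
\end{equation}
which annihilates to $\phi\phi$ with $\sv=\pi\alpha^2/m_X^2$.

After freeze-out, $d\ln r/dt=-\sv(n_X-n_{\bar X})$, and at fixed DM abundance
the net density is proportional to $\delta$. Since $\ln(1/r)\to2\delta$ in the
symmetric limit, one obtains~\cite{GSV}
\begin{equation}
\ln\frac1r=2\delta\,\frac{\sv}{\sv_0}. \label{relic}
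\end{equation}
Here $\sv_0\simeq4.4\times10^{-26}~{\rm cm^3/s}$ is the thermal cross section of
symmetric Dirac DM~\cite{Steigman}. We neglect the slow variation of the
freeze-out temperature.

Let $u$ be the asymptotic halo speed, $w^2=u^2+v_e^2$, and $w_0=m_\phi/m_X$. For
$\alpha\ll w$ the Born cross section to transfer a fraction $x$ of the kinetic
energy in $XX$ scattering is
\begin{equation}
\frac{d\sigma}{dx}=\frac{2\pi\alpha^2}{m_X^2}\left(D_x^2+D_{1-x}^2
-D_xD_{1-x}\right),
\end{equation}
where $D_x=(w_0^2+w^2x)^{-1}$. Integrating over the capture window of
Appendix~I gives $C_S=4n\sv\langle F/u\rangle$, with
\begin{equation}
F=\frac1{u^2+w_0^2}-\frac1{v_e^2+w_0^2}
-\frac{\ln[(v_e^2+w_0^2)/(u^2+w_0^2)]}{w^2+2w_0^2}. \label{F}
\end{equation}
The logarithm is absent for $X\bar X$ scattering. For the parameters below this
changes the antiparticle capture rate by less than 20\%, which we neglect.

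The exponent $s=(1-r)C_St_\odot$ is proportional to $\delta\,\sv$, the same
combination that appears in Eq.~(\ref{relic}). Therefore $s=p\ln(1/r)$. For a
transparent cloud with $\mathcal E\gg1$ and $\lambda\ll1$,
\begin{equation}
\Gann\simeq C_C\,r^{1-p},\qquad
p=\frac{2\rho\,t_\odot\sv_0}{m_X}\left\langle\frac Fu\right\rangle .
\label{power}
\end{equation}
The coupling has dropped out of $p$. Raising $\alpha$ removes antiparticles
exponentially in the early Universe, but it also exponentially enlarges the
solar target that collects them.

Numerically, $p=9.6\,I~{\rm GeV}/m_X$ with $I=v_0^3\langle F/u\rangle$. For the
halo of Appendix~I, the first term of Eq.~(\ref{F}) contributes to $I$
\begin{equation}
\frac{2}{e\sqrt\pi}\sum_{k\ge0}\frac{4^kk!}{(2k+1)!}\,e^{a}E_{k+1}(a),
\qquad a=\frac{w_0^2}{v_0^2},
\end{equation}
where $E_k$ are exponential integrals. The other two terms subtract at most
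${\rm erf}(1)(v_0/v_e)^2[1+\ln(1+v_e^2/w_0^2)]$. For $w_0=120$ km/s these
quantities are 0.74 and 0.13, so $p\simeq(6\text{--}7)~{\rm GeV}/m_X$.

Near 13 GeV the flux therefore scales as $\sqrt r$, and a limit of $10^{-2}$
inferred from linear scaling becomes $10^{-4}$. Near 6 GeV it is almost
independent of $r$. For $p>1$ it rises as $r$ falls, until the cloud turns
opaque.

This example is an illustration and not a complete model. Values $p\sim1$ need
momentum-transfer cross sections approaching $10~{\rm cm^2/g}$ at Galactic
speeds, which strains halo constraints, and we have not examined the cosmology
of the mediator. At 500 GeV, $p$ is small. The entries of Table~\ref{tab}
therefore require an additional self-interaction or a non-thermal origin for
$r$.

\section{Conclusions}
\label{sec:conc}

We have extended the relation $\Gann\simeq rC_C$ to a lower bound that holds for
any asymmetry, any time and any optical depth of the captured cloud. With
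self-interactions that clusters allow, it improves the reach of neutrino
telescopes in $r$ by more than a factor of 100. It also shows that an asymmetry
can appear as an excess of neutrinos, and that an opaque, heated cloud becomes
brighter as its coupling to nuclei weakens.

The gain requires self-scattering. Without it, our bound confirms the result of
Ref.~\cite{MS} and controls its error, but does not extend its reach. A
natural next step is to include solar evolution, which would sharpen the
exponent $s$.

\section*{Appendix I: Self-Capture at Arbitrary Optical Depth}

We treat cloud particles as at rest, and halo trajectories across the cloud as
straight. Both are good approximations for $T\ll\epsilon$. Halo speeds satisfy
$u<v_e$, and angle brackets denote averages over their distribution $f(u)$.

By conservation of angular momentum, $X$ particles cross the core at impact
parameter $b$ at the rate $nf(u)\,du\,(w^2/u)\,2\pi b\,db$~\cite{Gould}. The
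column density there is $Me^{-b^2/R^2}/\pi R^2$. For a total cross section
$\sigma(w)$, and with $\tau_w=\sigma M/\pi R^2$, the area for at least one
collision is
\begin{equation}
\int_0^\infty2\pi b\,db\left[1-\exp\!\big(-\tau_we^{-b^2/R^2}\big)\right]
=\pi R^2\Ein\tau_w .
\end{equation}
This is the standard eikonal integral for a Gaussian target~\cite{Glauber}.

Suppose the first collision transfers a fraction $x$ of the kinetic energy. Both
particles are then bound if $u^2/w^2<x<v_e^2/w^2$~\cite{Zentner}, and we call
the cross section for this $\sigma_{\rm cap}$. Later collisions only subdivide
the two energies, so the cloud gains one particle. For any other $x$ the gain is
zero or one, because the available energy is below $2\epsilon$ and at most one
particle can leave. Hence
\begin{equation}
n\Big\langle\frac{w^2}{u}\frac{\sigma_{\rm cap}}{\sigma}\Ein\tau_w\Big\rangle
\le\frac{K}{\pi R^2}\le n\Big\langle\frac{w^2}{u}\Ein\tau_w\Big\rangle .
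\label{sandwich}
\end{equation}

Let $\sigma_*$ be the largest value of $\sigma(w)$ for $w\ge v_e$. Concavity
gives $\Ein\tau_w\ge(\sigma/\sigma_*)\Ein(\sigma_*M/\pi R^2)$. The left
inequality then becomes Eq.~(\ref{S}), with
\begin{equation}
C_S=n\left\langle\frac{w^2\sigma_{\rm cap}}{u}\right\rangle,\qquad
C_G=\frac{\pi R^2C_S}{\sigma_*}.
\end{equation}
For isotropic scattering, $w^2\sigma_{\rm cap}=\sigma_{XX}(v_e^2-u^2)$.

We use $\rho=0.3~{\rm GeV/cm^3}$ and a Maxwellian halo in which the most
probable speed and the solar speed both equal $v_0=220$ km/s. Then
$\langle1/u\rangle={\rm erf}(1)/v_0$ and $\langle u\rangle=1.47v_0$. For the Sun
we take $v_e=1380$ km/s, $\rho_c=150~{\rm g/cm^3}$, $T_\odot=1.35$ keV,
$n_p=3.1\times10^{25}~{\rm cm^{-3}}$ and $t_\odot=4.57$ Gyr. These values give
Eqs.~(\ref{CS}) and (\ref{CG}). The two sides of Eq.~(\ref{sandwich}) then
differ by a factor of 1.09.

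A projectile can also stay in the cloud while a target is ejected~\cite{BC}. Let
$K_e$ be the ejection rate due to incident $X$. Ejected particles have the
composition of the cloud, so Eqs.~(\ref{N}) and (\ref{Nbar}) acquire the terms
$-W$ and $+W$, with $W=K_e(rN-\bar N)/M$. The combination $rN-\bar N$ stays
non-negative, because its derivative is $(1-r)\Gann\ge0$ wherever it vanishes.
Thus $0\le W\le\eta r\mathcal S$, where $\eta=\max(K_e/K)<0.1$ for isotropic
scattering by Eq.~(\ref{sandwich}). The proof of Eq.~(\ref{main}) goes through
with $1-r$ replaced by $1-r-2\eta r$, provided this is positive. The shift in
$s$ is below 0.01 for the entries of Table~\ref{tab}.

Finally, internal collisions can evaporate the cloud~\cite{GaidauShelton}. By
detailed balance, the loss rate equals the rate of capture from a Maxwellian gas
at temperature $T$ with density $Me^{-\epsilon/T}/\pi^{3/2}R^3$. The upper bound
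in Eq.~(\ref{sandwich}) limits the loss per particle to
$(2\omega/\pi)(\epsilon/T)e^{-\epsilon/T}\Ein\tau$. For $T<\epsilon/40$ this is
below $10^{-18}~{\rm s}^{-1}\Ein\tau$. At $T=T_\odot$ the condition is
$m_X\gtrsim5$ GeV.

\section*{Appendix II: Bounds on the Annihilation Rate}

{\it Lower bound.} The function $S$ is increasing and concave, with
$S(0)=C_C>0$. The difference $\Delta=N-\bar N$ obeys
$\dot\Delta=(1-r)\mathcal S\ge(1-r)S(\Delta)$. By comparison,
$N\ge\Delta\ge N_0$.

Define $q=\Gann/[rS(N)]$, so that $q(0)=0$. Differentiating,
\begin{equation}
\dot q=C_AN\left[\frac{\mathcal S}{S(N)}-q\right]
+q\dot N\left[\frac1N-\frac{S'(N)}{S(N)}\right].
\end{equation}
The first bracket is at least $1-q$. The second is positive, because concavity
gives $S(N)\ge C_C+NS'(N)$. Whenever $q\le1$ we also have
$\dot N\ge(1-r)S(N)>0$, and therefore $\dot q\ge C_AN(1-q)$.

It follows that $(1-q)\exp(C_A\int_0^tN\,dt')$ cannot increase while it is
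positive. It starts at 1, so $q\ge1-\exp(-C_A\int_0^tN\,dt')$. Using $N\ge N_0$
gives Eq.~(\ref{main}).

{\it Closed forms.} Let $y=S_0/C_G$. Then $d\tau/ds=y$, which is
Eq.~(\ref{quad}), and $dy/ds=y\Ein'\tau$. We have
$\Ein'\tau=\int_0^1e^{-\tau z}dz\le1$. Since the integrand decreases with $z$,
\begin{equation}
-\Ein''\tau=\int_0^1z\,e^{-\tau z}dz\le\tfrac12\Ein'\tau .
\end{equation}
Integrating gives $1-\Ein'\tau\le\frac12\Ein\tau\le y/2$.

Thus $y(1-y/2)\le dy/ds\le y$, and solving these inequalities gives
Eq.~(\ref{logistic}). Also $d(s-\ln y)/d\tau=(1-\Ein'\tau)/y\le1/2$. Hence
$\tau\ge2s-2\ln(S_0/C_C)$, which gives Eq.~(\ref{thick}).

The first entry of Eq.~(\ref{E}) follows from $N_0\ge(1-r)C_Ct$. For the second,
use $C_SN_0\ge S_0-C_C$ twice:
\begin{equation}
C_S^2\!\int_0^t\!N_0\,dt'\ge C_S\!\left[\frac{N_0}{1-r}-C_Ct\right]
\ge S_0-C_C(1+C_St).
\end{equation}

{\it Upper bound.} Now take $\mathcal S=S(M)$. From $\dot M\le(1+r)S(M)$ we have
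$M(t)\le N_0(t+t_d)$ with $t_d=2rt/(1-r)$.

A second choice of $t_d$ follows from
\begin{equation}
\dot{\bar N}\le r(C_C+C_S\Delta+2C_S\bar N)-C_A\bar N(\Delta+\bar N).
\end{equation}
The right side is not positive for $\bar N\ge B\equiv C_Ct_{\rm eq}(1+2\xi)$, so
$\bar N\le B$. For $r=1$ this already gives $\Gann\le C_AB^2=C_C(1+2\xi)^2$. For
$r<1$, the quantity $Z=\Delta+2B\ge M$ obeys $\dot Z\le(1-r)S(Z)$. Therefore
$M(t)\le N_0(t+t_d)$ also holds with $t_d=2B/[(1-r)C_C]$.

Since $d\ln S_0/dt\le(1-r)C_S$, the two choices together give
$\mathcal S\le S_+\equiv S_0(t)\,e^{\lambda}$ at all times up to $t$, with
$\lambda$ as in Eq.~(\ref{lambda}).

Next, $\dot\Gamma_{\rm ann}=C_AN(r\mathcal S-\Gann)+\Gann\dot N/N$, and
$\dot N/N\le C_C/N+2C_S$. On the interval $[t/2,t]$ this implies
$\dot N/N\le\zeta C_AN$, where
\begin{equation}
\zeta=\frac2\gamma\left[\frac{1}{(1-r)t}+C_S\right],\qquad\gamma=C_AN_0(t/2).
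\end{equation}
Hence $\dot\Gamma_{\rm ann}\le C_AN[rS_+-(1-\zeta)\Gann]$ on that interval. At
its start, $N\le S_+t/2$ and $\bar N\le rS_+t/2$. For $\zeta<1$, integration
gives
\begin{equation}
\Gann\le rS_0e^{\lambda}\left[\frac1{1-\zeta}
+\frac{C_AS_+t^2}{4}\,e^{-(1-\zeta)\gamma t/2}\right].
\end{equation}
The bracket tends to 1 as $C_A$ increases. This is the fast-annihilation limit
referred to in Sec.~\ref{sec:cap}.

\begin{thebibliography}{99}
\bibitem{GSV} M.~L.~Graesser, I.~M.~Shoemaker and L.~Vecchi, JHEP {\bf 10}
(2011) 110, arXiv:1103.2771.
\bibitem{LYZ} T.~Lin, H.-B.~Yu and K.~M.~Zurek, Phys.\ Rev.\ D {\bf 85} (2012)
063503, arXiv:1111.0293.
\bibitem{GS} K.~Griest and D.~Seckel, Nucl.\ Phys.\ B {\bf 283} (1987) 681.
\bibitem{MS} K.~Murase and I.~M.~Shoemaker, Phys.\ Rev.\ D {\bf 94} (2016)
063512, arXiv:1606.03087.
\bibitem{PICO} C.~Amole {\it et al.} (PICO), Phys.\ Rev.\ D {\bf 100} (2019)
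022001, arXiv:1902.04031.
\bibitem{Zentner} A.~R.~Zentner, Phys.\ Rev.\ D {\bf 80} (2009) 063501,
arXiv:0907.3448.
\bibitem{FS} M.~T.~Frandsen and S.~Sarkar, Phys.\ Rev.\ Lett.\ {\bf 105} (2010)
011301, arXiv:1003.4505.
\bibitem{Taoso} M.~Taoso {\it et al.}, Phys.\ Rev.\ D {\bf 82} (2010) 083509,
arXiv:1005.5711.
\bibitem{BC} M.~Blennow and S.~Clementz, JCAP {\bf 08} (2015) 036,
arXiv:1504.05813.
\bibitem{FKS} J.~Fan, A.~Katz and J.~Shelton, JCAP {\bf 06} (2014) 059,
arXiv:1312.1336.
\bibitem{CLWZ} J.~Chen, Z.-L.~Liang, Y.-L.~Wu and Y.-F.~Zhou, JCAP {\bf 12}
(2015) 021, arXiv:1505.04031.
\bibitem{CLL} C.-S.~Chen, G.-L.~Lin and Y.-H.~Lin, arXiv:1508.05263.
\bibitem{Rott} C.~Rott, T.~Tanaka and Y.~Itow, JCAP {\bf 09} (2011) 029,
arXiv:1107.3182.
\bibitem{SP} D.~N.~Spergel and W.~H.~Press, Astrophys.\ J.\ {\bf 294} (1985)
663.
\bibitem{IC3} M.~G.~Aartsen {\it et al.} (IceCube), Eur.\ Phys.\ J.\ C {\bf 77}
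(2017) 146, arXiv:1612.05949.
\bibitem{IC10} R.~Abbasi {\it et al.} (IceCube), arXiv:2507.08457.
\bibitem{KT} C.~Kouvaris and P.~Tinyakov, Phys.\ Rev.\ D {\bf 83} (2011)
083512, arXiv:1012.2039.
\bibitem{Andrade} K.~E.~Andrade {\it et al.}, arXiv:2012.06611.
\bibitem{Harvey} D.~Harvey {\it et al.}, Science {\bf 347} (2015) 1462,
arXiv:1503.07675.
\bibitem{Sagunski} L.~Sagunski {\it et al.}, JCAP {\bf 01} (2021) 024,
arXiv:2006.12515.
\bibitem{Steigman} G.~Steigman, B.~Dasgupta and J.~F.~Beacom, Phys.\ Rev.\ D
{\bf 86} (2012) 023506, arXiv:1204.3622.
\bibitem{Gould} A.~Gould, Astrophys.\ J.\ {\bf 321} (1987) 571.
\bibitem{Glauber} R.~J.~Glauber, in {\it Lectures in Theoretical Physics},
Vol.~1 (Interscience, New York, 1959).
\bibitem{GaidauShelton} C.~Gaidau and J.~Shelton, JCAP {\bf 06} (2019) 022,
arXiv:1811.00557.
\end{thebibliography}

\end{document}
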